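\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ec}{{\rm ec}}
\newcommand{\oc}{{\rm oc}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A sharp result on cycle lengths in graphs of linear minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ec(G)$ and $\oc(G)$ be the lengths of a longest even and a longest odd cycle of $G$. In 2002, Gould, Haxell and Scott proved that for every $c>0$ there is a constant $K$ such that every large $n$-vertex graph $G$ with minimum degree at least $cn$ has cycles of all even lengths in $[4,\ec(G)-K]$ and of all odd lengths in $[K,\oc(G)-K]$. Their proof gives $K=O(c^{-5})$. We show that for all sufficiently small $c$ the least such integer is $K=2\lfloor\frac1c-\frac12\rfloor$. We also show that every cycle of length at least $\frac2c+2$ can be replaced by one that is shorter by a positive even number of size $O(c^{-1/2})$. This order of magnitude cannot be improved.
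\end{abstract}

\section{Introduction}

Graphs are finite and, apart from the auxiliary graphs of Section 3, simple. We write $\delta(G)$ for the minimum degree of $G$, $C_\ell$ for the cycle of length $\ell$, and $[k]$ for $\{1,\ldots,k\}$. The greatest length of an even cycle of $G$ is denoted by $\ec(G)$, and that of an odd cycle by $\oc(G)$. Either number is $0$ if there is no such cycle. Logarithms are natural.

A large minimum degree forces many cycle lengths. Bondy \cite{bondy} proved that an $n$-vertex graph with $\delta(G)\geq n/2$ has cycles of all lengths from $3$ to $n$, unless it is $K_{n/2,n/2}$. Brandt, Faudree and Goddard \cite{BFG} proved that a 2-connected non-bipartite graph with $\delta(G)\geq n/4+250$ has cycles of all lengths from $6$ up to its circumference. For smaller degrees the two parities have to be treated separately. In 2002, Gould, Haxell and Scott obtained a result for every linear minimum degree.

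\begin{thm}[\cite{GHS}]\label{thm-GHS}
For every $c>0$ there is an integer $K$ such that, for $n$ sufficiently large, every $n$-vertex graph $G$ with $\delta(G)\geq cn$ contains $C_\ell$ for all even $\ell\in[4,\ec(G)-K]$ and all odd $\ell\in[K,\oc(G)-K]$.
\end{thm}

Let $K(c)$ be the least such integer. The proof in \cite{GHS} gives $K(c)=O(c^{-5})$. For a lower bound, let
\[
\ell_c=2\left\lfloor\frac1c-\frac12\right\rfloor+1
\]
be the largest odd integer not exceeding $2/c$. A large balanced blowup of $C_{\ell_c}$ has minimum degree at least $cn$ and has long odd cycles, but it has no odd cycle shorter than $\ell_c$. Thus $K(c)\geq\ell_c-1$ for small $c$.

Nikiforov and Schelp \cite{NS} showed that in a 2-connected non-bipartite graph with $\delta(G)>cn$ the odd lengths do begin at about $2/c$, and that they continue up to almost $2cn$. They also showed that, for any graph with $\delta(G)>cn$, a long cycle can be shortened by a positive even number bounded in terms of $c$. The difficulty in Theorem \ref{thm-GHS} lies with the lengths close to $\ec(G)$ and $\oc(G)$, and to our knowledge even the order of magnitude of $K(c)$ has remained open. We prove the following two results.

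\begin{thm}\label{thm-main1}
There is $c_0>0$ such that the following holds for $0<c\leq c_0$ and $n\geq n_0(c)$. Every $n$-vertex graph $G$ with $\delta(G)\geq cn$ contains $C_\ell$ for all even $\ell\in[4,\ec(G)-\frac1c]$ and all odd $\ell\in[\ell_c,\oc(G)-\frac1c]$. In particular,
\[
K(c)=2\left\lfloor\frac1c-\frac12\right\rfloor .
\]
\end{thm}

\begin{thm}\label{thm-main2}
There is $c_0>0$ such that the following holds for $0<c\leq c_0$ and $n\geq n_0(c)$. If an $n$-vertex graph $G$ with $\delta(G)\geq cn$ contains $C_L$ with $L\geq\frac2c+2$, then it contains $C_{L-s}$ for some even $s$ with $2\leq s\leq 1000/\sqrt c$.
\end{thm}

Since $K(c)$ is non-increasing, Theorem \ref{thm-main1} gives $K(c)=O(1/c)$ for all $0<c<1$.

For an even integer $m\geq4$ and integers $h,t\geq2$, define $F(m,h,t)$ as follows. For each $i\in\Z_m$ take $t$ new disjoint paths on $2h$ vertices, and give the vertices of each of them, in order, the {\it types}
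\[
i,\ i+1,\ \ldots,\ i+h,\ i+h-1,\ \ldots,\ i+1\pmod m .
\]
Then for each $i$ add a set $B_i$ of $t$ new vertices, each joined to all vertices of type $i$. These graphs show that the terms $1/c$ and $1000/\sqrt c$ in our theorems are both sharp up to a constant factor (see Fact \ref{fact-4}).

Our treatment of short cycles resembles an idea from the stability theorem of Ren, Wang, Wang and Yang \cite{RWWY} for $C_{2k+1}$-free graphs (see Lemma 3.2 and Claim 2 there). They separate vertices of high and low degree, and they use a dense bipartite subgraph to join two high-degree vertices by a path of prescribed length and the right parity. Fact \ref{fact-2} plays a similar role here. A long cycle, however, may leave no vertices free for such a path. We therefore find the dense bipartite subgraphs among the vertices of the cycle itself, cut the cycle in many places, and rejoin the pieces through these subgraphs. Moving a loose end along a chord is a variant of P\'osa's rotation \cite{posa}, and merging cycles by exchanging two edges is a standard device. The main new ingredient is the dichotomy in Lemma \ref{lem-2}.

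Besides Ramsey's theorem and Chernoff's bound, we use two known results. The first is due to Erd\H{o}s; the case $r=2$ is due to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{thm}[\cite{erdos}]\label{thm-box}
Let $r,t\geq1$ and $\beta>0$. If $V$ is a sufficiently large finite set, then every subset of $V^r$ with at least $\beta|V|^r$ elements contains a product $X_1\times\cdots\times X_r$ with $|X_i|=t$ for all $i$.
\end{thm}

The second is due to Chv\'atal and Szemer\'edi.

\begin{thm}[\cite{CS}]\label{thm-CS}
Every digraph on $n$ vertices with minimum out-degree at least $d\geq1$ has a directed cycle of length at most $2n/(d+1)$.
\end{thm}

\section{Some preliminary facts}

We collect four elementary facts. The last one describes the long cycles of $F(m,h,t)$.

\begin{fact}\label{fact-1}
For every $\alpha\in(0,1]$ there is $\gamma>0$ such that among any $\lfloor1/\alpha\rfloor+1$ subsets of an $n$-set, each of size at least $\alpha n$, some two share at least $\gamma n$ elements.
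\end{fact}

\begin{proof}
Put $k=\lfloor1/\alpha\rfloor+1$. By inclusion--exclusion, the sizes of the pairwise intersections sum to at least $(k\alpha-1)n$. So we may take $\gamma=(k\alpha-1)/k^2$.
\end{proof}

\begin{fact}\label{fact-2}
Fix $c,\gamma>0$ and $k\geq1$, and let $G$ be an $n$-vertex graph with $\delta(G)\geq cn$ and $n$ large. If $P$ is a path of length $\ell\in[k]$ whose ends have at least $\gamma n$ common neighbors, then $G$ contains $C_{\ell+2i}$ for all $i\in[k]$.
\end{fact}

\begin{proof}
Let $X$ be the set of common neighbors of the ends that are not on $P$. There are at least $(\gamma n-k-1)(cn-k-1)$ adjacent pairs $(x,v)$ with $x\in X$ and $v\notin V(P)$. By Theorem \ref{thm-box}, some $x_1,\ldots,x_k\in X$ are completely joined to some $v_1,\ldots,v_k\notin V(P)$. These $2k$ vertices are distinct, as $G$ has no loops. Now close $P$ through $x_1v_1x_2\ldots v_{i-1}x_i$.
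\end{proof}

The next fact is a weighted form of the usual description of the period of a digraph. The cost of a walk is the sum of the costs of its arcs.

\begin{fact}\label{fact-3}
Let $D$ be a strongly connected digraph on at most $m$ vertices, with parallel arcs allowed. Suppose that every arc has cost $0$ or $1$, and that every vertex has an outgoing arc of cost $1$. Let $\Gamma$ be the greatest common divisor of the costs of the closed walks. Then
\begin{itemize}
\item[(i)] there is a surjection $\varphi\colon V(D)\to\Z_\Gamma$ such that every walk from $u$ to $v$ has cost $\varphi(v)-\varphi(u)$ modulo $\Gamma$;
\item[(ii)] every multiple $z\geq m^2$ of $\Gamma$ is the cost of a closed walk.
\end{itemize}
\end{fact}

\begin{proof}
Fix a vertex $v_0$, and let $\varphi(v)$ be the cost modulo $\Gamma$ of a walk from $v_0$ to $v$. Appending a fixed walk from $v$ to $v_0$ shows that $\varphi$ is well defined. Following arcs of cost $1$ shows that it is onto. This gives (i).

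An arc of cost $1$ leaving $v_0$, followed by a shortest path back, is a closed walk of some cost $g\in[m]$. The residues modulo $g$ of the costs of closed walks at $v_0$ form a subgroup of $\Z_g$. Any closed walk can be inserted into a suitable closed walk at $v_0$, so this subgroup contains the residues of all multiples of $\Gamma$. Take a shortest closed walk at $v_0$ with cost congruent to $z$ modulo $g$. It has at most $mg\leq m^2$ arcs, since the pair formed by the current vertex and the current cost modulo $g$ does not repeat before the end. Adding copies of the walk of cost $g$ gives (ii).
\end{proof}

\begin{fact}\label{fact-4}
The graph $F(m,h,t)$ is bipartite and Hamiltonian. It has $n=mt(2h+1)$ vertices and minimum degree at least $t$. If it contains $C_{n-s}$ with $0\leq s<h$, then $m$ divides $s$.
\end{fact}

\begin{proof}
Call the $mt$ paths in the definition {\it segments}, and let $B=\bigcup_iB_i$. The order and the degree bound are immediate. A bipartition is obtained by placing the vertices of type $i$ on side $i$ and $B_i$ on side $i+1$, modulo $2$. For a Hamilton cycle, traverse a segment from its end of type $i$ to its end of type $i+1$, then visit a vertex of $B_{i+1}$, and continue in this way $t$ times around $\Z_m$.

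Let $C$ be a cycle omitting $s<h$ vertices. Then $C-B$ consists of $|B\cap V(C)|\leq mt$ paths. Each lies in a segment, and each of the $mt$ segments contains at least one. Hence $B\subseteq V(C)$, and $C$ meets every segment in a single subpath. So $C-B$ arises by trimming $s$ vertices in total from the ends of the segments. Trimming $j<h$ vertices from an end raises the type of that end by $j$. Every vertex of $B_i$ is joined in $C$ to two ends of type $i$, so the sum of the types of all ends is the same as for the Hamilton cycle. Thus $s\equiv0\pmod m$.
\end{proof}

Take $m=4$ and $h=\lfloor\frac1{8c}\rfloor-1$. Then the minimum degree is at least $cn$, and $C_{n-s}$ is missing for some even $s\geq\frac1{8c}-6$. Next let $m=h$ be the largest even integer not exceeding $(3c)^{-1/2}$. Again the minimum degree is at least $cn$, and no cycle length lies strictly between $n-m$ and $n$. As $t$ is arbitrary, this proves the sharpness stated in the introduction.

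\section{Two lemmas on rerouting a cycle}

From now on $c$ is smaller than a suitable absolute constant. Put $R=\lceil c^{-2}\rceil$ and $M=R^2$. We describe the possible reroutings of a long cycle by a graph of bounded size.

The elements of $[R]\times[R]$ are called {\it ports}, and $\{i\}\times[R]$ is the $i$th {\it row}. A row will stand for $R$ consecutive vertices of the cycle. For $p=(i,a)$ we write $p+k=(i,a+k)$. Consider a graph $H$ on the ports in which loops are allowed and every other edge joins two different rows. Its edges and loops are called {\it links}. A port is {\it outer} if it has a loop and {\it inner} otherwise. For an inner port $p$, let $N(p)$ be the set of its neighbors $(j,b)$ with $2\leq b\leq R-2$. We call $H$ a {\it model} if
\begin{align}\label{eq-model}
|N(p)|\geq0.97cM\quad\mbox{for every inner port }p.
\end{align}

A {\it cut} is a pair of ports $\{p,p+k\}$ with $k\geq1$. These two ports are its {\it ends}, and its {\it cost} is $k-1$. A {\it plan} is a non-empty finite list of cuts, with repetitions allowed, together with a partition of the list of all their ends into pairs, each of which is a link. Here a loop pairs two ends that are the same port. The {\it cost} of the plan is the total cost of its cuts minus the number of pairs that are loops. A union of plans, taken with multiplicities, is again a plan.

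Two members of the list are {\it parallel} if they are the same cut and use the same link at each end. Consider the smallest equivalence relation on links under which the two links of a cut are equivalent whenever that cut has a parallel mate. Equivalent links are said to be {\it tied}. A plan is {\it safe} if the two links of each of its cuts are tied. In particular,
\begin{align}\label{eq-twice}
\mbox{a union of plans, each taken at least twice, is safe.}
\end{align}

\begin{lem}\label{lem-1}
For every $t\geq1$ there is $L_1=L_1(c,t)$ with the following property. Let $G$ be an $n$-vertex graph with $\delta(G)\geq cn$, and let $C$ be a cycle of length $L\geq L_1$ in $G$. Then there is a model $H$ such that, whenever $H$ has a safe plan of cost $s$ with at most $t$ cuts, $G$ contains $C_{L-s}$.
\end{lem}

\begin{proof}
Identify $V(C)$ with $\Z_L$ in cyclic order. Call a vertex of $C$ {\it outer} if it has at least $0.01cn$ neighbors outside $C$. Every other vertex of $C$ has at least $0.99cn\geq0.99cL$ neighbors on $C$. For $\mathbf x=(x_1,\ldots,x_R)\in\Z_L^R$, define a graph $H(\mathbf x)$ on the ports. For $i\neq j$, join $(i,a)$ to $(j,b)$ if $x_i+a$ and $x_j+b$ are adjacent in $G$. Put a loop at $(i,a)$ if $x_i+a$ is outer.

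Choose $\mathbf x$ uniformly at random. Fix $i,a,b$ and condition on $x_i$. If $x_i+a$ is not outer, then each $x_j+b$ with $j\neq i$ is its neighbor with probability at least $0.99c$, independently. By Chernoff's bound, at least $0.98cR$ of them are neighbors, except with probability $e^{-\Omega(cR)}$. As $cR\geq1/c$, a union bound over the $R^3$ triples $(i,a,b)$ shows that $H(\mathbf x)$ satisfies \eqref{eq-model} with probability at least $1/2$.

The number of models depends only on $c$. So some model $H$ equals $H(\mathbf x)$ for at least $\beta L^R$ tuples $\mathbf x$, where $\beta=\beta(c)>0$. By Theorem \ref{thm-box} there are sets $X_1,\ldots,X_R\subseteq\Z_L$ with $H(\mathbf x)=H$ for all $\mathbf x\in X_1\times\cdots\times X_R$. They may be taken as large as we wish, provided $L_1$ is large. We pass to subsets of size $t$ with the following properties.
\begin{itemize}
\item[(a)] If $(i,a)$ is outer and $x,x'\in X_i$ are distinct, then $x+a$ and $x'+a$ have at least $t$ common neighbors outside $C$.
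\item[(b)] The sets $X_i$ are disjoint, and any two points of their union are at distance more than $R+1$ on $C$.
\item[(c)] The sets $X_i$ lie in pairwise disjoint arcs of $C$.
\end{itemize}
For (a), treat the outer ports one at a time. Join two points of $X_i$ if they have the required property. By Fact \ref{fact-1} with $\alpha=0.01c$, and since $n\geq L_1$ is large, this graph has independence number at most $100/c$. So Ramsey's theorem gives a large clique. Next select $Rt$ points from each set greedily, so that (b) holds. For (c), scan along $C$ until $t$ points of one set have been seen. Keep these points for that set, discard all other scanned points, and continue with the remaining sets. Each of them loses fewer than $t$ points per round.

Now take a safe plan of cost $s$ with at most $t$ cuts. Assign to the cuts in row $i$ distinct points of $X_i$, so that parallel cuts receive consecutive points. If the cut $\{(i,a),(i,b)\}$ with $a<b$ receives $x$, delete from $C$ the edges and the interior vertices of the arc from $x+a$ to $x+b$. We regard $x+a$ and $x+b$ as the images of the two ends. By (b), what remains is a family of disjoint paths, each of length at least two, whose endpoints are exactly these images.

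For each link we join up in pairs the images of the ends that use it. If the link is an edge $pq$, then the images of $p$ are completely joined in $G$ to those of $q$, and we may use any perfect matching between them. If the link is a loop, we may pair the images arbitrarily and join each pair through its own vertex outside $C$, by (a). Call these edges and paths of length two {\it connectors}. Every choice gives a union of disjoint cycles with $L-s$ vertices in total. Make a choice with as few cycles as possible.

All connectors of one link lie on the same cycle. Indeed, two of them on different cycles could be exchanged, which would merge those cycles. Next, consider two consecutive parallel cuts. By (c), one of the remaining paths of $C$ runs from the right end of the first to the left end of the second. So the connectors of their two links lie on the same cycle. Hence the same holds for any two tied links. As the plan is safe, the two ends of every cut lie on the same cycle. Finally, any two cuts that are consecutive along $C$ are joined by a remaining path. Thus there is only one cycle, and its length is $L-s$.
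\end{proof}

The rest of the section concerns a fixed model. A {\it step} from an inner port $p$ to a port $q$ is a triple $(p,y,q)$ with $y\in N(p)$ and $q\in\{y-1,y+1,y+2\}$. It consists of the link $py$ and the cut $\{y,q\}$. Its cost is $1$ if $q=y+2$ and $0$ otherwise. A {\it walk} is a sequence of steps, each starting where the previous one ends. Note that a non-empty closed walk is a plan.

A {\it plug} for a port $p$ is a possibly empty list of cuts, together with a partition into links of their ends and two additional copies of $p$. Its cost is defined as for plans. Thus a plug takes care of two loose ends at $p$.

Any $k>R$ ports contain at least $k-R$ pairs that are consecutive among them in a row, and the distances of these pairs sum to at most $M$. Since $R\leq c^2M$, for $\tau\geq c$ we obtain that
\begin{align}\label{eq-close}
\mbox{any $\tau M$ ports include some $y$ and $y+r$ with }1\leq r\leq\frac1{\tau-c^2}.
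\end{align}
For a set $T$ of ports with second coordinates in $[2,R-2]$, put
\[
T^*=\{y-1,\ y+1,\ y+2\colon y\in T\}.
\]

\begin{lem}\label{lem-2}
Let $\mu\geq1$ and $\sigma=200\mu+\frac2{\mu c}$. In every model, (i) or (ii) holds.
\begin{itemize}
\item[(i)] Every port has a plug with cost in $[-1,\sigma]$.
\item[(ii)] There is a non-empty set $T$ of fewer than $\mu cM$ ports, with second coordinates in $[2,R-2]$, such that every $q\in T^*$ is inner and satisfies $|N(q)\cap T|\geq0.96cM$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that (ii) fails, and fix a port $p$. If $p$ is outer, its loop is a plug of cost $-1$. Otherwise start with $U=\{p\}$, and write $T=\bigcup_{u\in U}N(u)$ throughout. Suppose that $|T|<\mu cM$ and that all ports of $T^*$ are inner. As (ii) fails, \eqref{eq-model} gives some $q\in T^*$ with $|N(q)\setminus T|>0.01cM$. Add $q$ to $U$ and repeat.

Initially $|T|\geq0.97cM$, and each addition enlarges $T$ by more than $0.01cM$. So the procedure stops with $|U|\leq100\mu$. Every port of $U\cup T^*$ is reached from $p$ by a walk of at most $100\mu$ steps.

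If some $q\in T^*$ is outer, take two copies of such a walk from $p$ to $q$ and join them by the loop at $q$. This is a plug with cost in $[-1,200\mu]$.

Otherwise $|T|\geq\mu cM$. By \eqref{eq-close} there are $u,u'\in U$, $y\in N(u)$ and $y+r\in N(u')$ with $1\leq r\leq\frac2{\mu c}$. Take the walks from $p$ to $u$ and to $u'$, the cut $\{y,y+r\}$, and the links from $u$ to $y$ and from $u'$ to $y+r$. They form a plug with cost in $[0,\sigma]$.
\end{proof}

\section{The Proof of Theorem \ref{thm-main1}}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
Let $G$ be an $n$-vertex graph with $\delta(G)\geq cn$. In the proof of the first claim, asymptotic notation refers to $c\to0$.

\begin{claim}\label{claim-1}
There is $L_0=L_0(c)\geq10/c$ such that if $G$ contains $C_L$ with $L\geq L_0$, then it contains $C_{L-s}$ for every even $s\in[\frac1c,\frac3c]$.
\end{claim}

\begin{proof}
For given $c$ there are only finitely many models and finitely many values of $s$. By Lemma \ref{lem-1} it therefore suffices to find, in every model, a safe plan of cost $s$. Apply Lemma \ref{lem-2} with $\mu=c^{-1/4}$, so that $\sigma=O(c^{-3/4})$. There are two cases.

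\medskip
{\bf\noindent Case 1.} Every port has a plug with cost in $[-1,\sigma]$.

Work in the first row, and denote its ports by $1,\ldots,R$. For $1\leq j\leq R-3$ consider the two pairs of cuts
\[
\{1,2\},\ \{j+2,j+3\}\qquad\mbox{and}\qquad\{1,j+2\},\ \{2,j+3\}.
\]
Both pairs have the same four ends. The first has total cost $0$ and the second has total cost $2j$. Fix a plug for each of the four ends. Together with two copies of the first pair, these plugs form a plan $P_j$ of some cost $D_j\in[-4,4\sigma]$. Together with one copy of each pair, they form a plan $P_j'$ of cost $D_j+2j$.

Choose $I$ with $\frac1c\leq2^I<\frac2c$, and form the union of the following plans:
\begin{itemize}
\item three copies of $P_1$;
\item either two copies of $P_1'$ and three of $P_1$, or two copies of $P_1$ and three of $P_1'$;
\item for each $i=0,\ldots,I$, either two copies of $P_{2^i}$ or two copies of $P_{2^i}'$.
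\end{itemize}
By \eqref{eq-twice} the union is safe. Taking the first option every time gives the even cost
\[
A=8D_1+4+2\sum_{i=0}^ID_{2^i},\qquad |A|=O\left(\sigma\log\frac1c\right)=o\left(\frac1c\right).
\]
The second options add $2,4,8,\ldots,2^{I+2}$ respectively. Hence every even number in $[A,A+2^{I+3}-2]$ occurs as a cost, and this interval contains $s$.

\medskip
{\bf\noindent Case 2.} There is a set $T$ as in Lemma \ref{lem-2} (ii).

Consider the sets $N(q)\cap N(q')\cap T$ of size at least $0.01cM$, where $q,q'\in T^*$ may be equal. There are at most $M^2$ of them, and each contains at least a $\frac1{100\mu}$ fraction of $T$. A random sample of $\lceil300\mu\log M\rceil$ ports of $T$ meets all of them with positive probability. Let $Y\subseteq T$ be such a sample and put $m=3|Y|$. Then
\[
m=O\left(c^{-1/4}\log\frac1c\right),\qquad m^3=o\left(\frac1c\right).
\]

Form the digraph on $Y^*$ whose arcs are the steps $(q,y,q')$ with $q\in Y^*$ and $y\in Y$. Every $q\in Y^*$ has $N(q)\cap Y\neq\emptyset$, and so has an outgoing arc of cost $1$. Let $S$ be a strong component that no arc leaves. It has at most $m$ vertices and at most $m^2$ arcs. For the rest of this case all walks are taken in $S$. Let $\Gamma$ and $\varphi$ be given by Fact \ref{fact-3}.

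Call the links $qy$ with $q\in S$ and $y\in N(q)\cap Y$ {\it internal}. For every such link we have $y\pm1\in S$ and
\begin{align}\label{eq-phi}
\varphi(y-1)=\varphi(y+1)=\varphi(q).
\end{align}
Fix a closed walk $Q_0$ with at most $m^3$ steps that uses every arc of $S$. In any plan containing two copies of $Q_0$, all internal links are tied.

If $\Gamma\leq2$, then $s-2\,\cost(Q_0)$ is a multiple of $\Gamma$ and is at least $m^2$. By Fact \ref{fact-3} (ii) it is the cost of a closed walk $Q$. Then $Q$ and two copies of $Q_0$ form a safe plan of cost $s$.

Now let $\Gamma\geq3$. Choose $q_1,q_2,q_3\in S$ with distinct values of $\varphi$. By \eqref{eq-phi}, no two of the sets $N(q_i)$ share a port of $Y$. By the choice of $Y$, any two of them share fewer than $0.01cM$ ports of $T$. So their union has at least $(3\cdot0.96-0.03)cM=2.85cM$ elements. By \eqref{eq-close} there are $p,p'\in S$, $x\in N(p)$ and $x+r\in N(p')$ with
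\[
1\leq r\leq\frac{0.4}c .
\]
Fix an arc $e$ of $S$ ending at $p$ and an arc $e'$ of $S$ ending at $p'$.

Let $Y'=Y\cap\bigcup_{q\in S}N(q)$. For $y\in Y'$, let $P(y)$ be the plan consisting of
\begin{itemize}
\item the cuts $\{y-1,y+1\}$ and $\{x,x+r\}$;
\item a walk from $y-1$ to $p$ with last step $e$, and a walk from $y+1$ to $p'$ with last step $e'$, each with at most $m$ steps;
\item the links from $p$ to $x$ and from $p'$ to $x+r$.
\end{itemize}
Its cost is at most $r+2m$. By Fact \ref{fact-3} (i) and \eqref{eq-phi},
\[
\cost(P(y))\equiv r+\varphi(p)+\varphi(p')-2\varphi(y+1)\pmod\Gamma .
\]
As $y$ ranges over $Y'$, the value $\varphi(y+1)$ ranges over all of $\Z_\Gamma$. Since $s$ is even, we can therefore choose $y_1,y_2\in Y'$ with $\cost(P(y_1))+\cost(P(y_2))\equiv s\pmod\Gamma$. Then
\[
z=s-\cost(P(y_1))-\cost(P(y_2))-2\,\cost(Q_0)
\]
is a multiple of $\Gamma$, and
\[
z\geq\frac1c-\frac{0.8}c-4m-2m^3\geq m^2 .
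\]
Let $Q$ be a closed walk of cost $z$. The union of $P(y_1)$, $P(y_2)$, $Q$ and two copies of $Q_0$ has cost $s$.

It remains to check that this plan is safe. The cut $\{x,x+r\}$ and the last cuts of the two walks occur in both $P(y_1)$ and $P(y_2)$ with the same links, so they have parallel mates. Every other cut has internal links at both ends, and these are tied. This proves the claim.
\end{proof}

We take $L_0$ to be an integer and $n$ to be large in terms of $c$ and $L_0$.

\begin{claim}\label{claim-2}
The graph $G$ contains $C_\ell$ for every even $\ell\in[4,L_0]$. If $\oc(G)>\frac1c$, then it also contains $C_\ell$ for every odd $\ell\in[\ell_c,L_0]$.
\end{claim}

\begin{proof}
By Theorem \ref{thm-box}, $G$ contains $K_{L_0,L_0}$, which gives the even lengths. Suppose that $\oc(G)>\frac1c$. Applying Claim \ref{claim-1} repeatedly if necessary, we find an odd cycle $C$ with length in $(\frac1c,L_0]$. Choose $\gamma>0$ small enough for Fact \ref{fact-1} with $\alpha=c$, and such that
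\begin{align}\label{eq-gamma}
2+(L_0+2)^3\gamma<c\left(\left\lfloor\frac2c\right\rfloor+1\right).
\end{align}
Call two vertices {\it close} if they have at least $\gamma n$ common neighbors. By Fact \ref{fact-1}, two vertices of $C$ are close, and one of the two arcs between them has odd length. Let $P$ be a shortest path of odd length in $G$ with close ends, and let its length be $z-2$. Then $z\leq L_0+2$. By Fact \ref{fact-2}, $G$ has cycles of all odd lengths in $[z,L_0]$. So it suffices to show that $z\leq2/c$, and we may assume that $z\geq5$.

Close $P$ through a common neighbor of its ends to obtain a cycle $C'$ of length $z$. By the minimality of $P$, two vertices of $C'$ can be close only if they are at distance $2$ on $C'$. Since $z\geq5$ is odd, no three vertices of $C'$ are pairwise at distance $2$. So a vertex with at least three neighbors on $C'$ is a common neighbor of two vertices of $C'$ that are not close. There are at most $z^2\gamma n$ such vertices. Summing the degrees over $C'$ gives
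\[
zcn\leq2n+z^3\gamma n .
\]
By \eqref{eq-gamma}, $z\leq\lfloor2/c\rfloor$.
\end{proof}

Let $\ell$ be one of the lengths in the theorem, and let $L$ be $\ec(G)$ or $\oc(G)$ according to the parity of $\ell$. If $\ell\leq L_0$, then $G$ contains $C_\ell$ by Claim \ref{claim-2}. Otherwise, write the even number $L-\ell\geq\frac1c$ as a sum of even numbers from $[\frac1c,\frac3c]$, and apply Claim \ref{claim-1} once for each summand. All intermediate lengths exceed $L_0$, so we arrive at $C_\ell$.

Finally, $\ell_c-1\geq\frac1c$, and $\ell_c-1$ is even. Hence $K(c)\leq\ell_c-1$. The blowup of $C_{\ell_c}$ gives the reverse inequality.
\end{proof}

\section{The Proof of Theorem \ref{thm-main2}}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
We first treat long cycles.

\begin{claim}\label{claim-3}
Every model has a safe plan whose cost is even and lies in $[2,1000/\sqrt c\,]$.
\end{claim}

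\begin{proof}
By \eqref{eq-twice} it suffices to find a plan with cost in $[1,500/\sqrt c\,]$ and take it twice. Apply Lemma \ref{lem-2} with $\mu=c^{-1/2}$, so that $\sigma=202/\sqrt c$.

\medskip
{\bf\noindent Case 1.} Every port has a plug with cost in $[-1,\sigma]$.

Take two copies of a cut $\{p,p+3\}$, a plug for $p$ and a plug for $p+3$. They form a plan with cost in $[2,4+2\sigma]$.

\medskip
{\bf\noindent Case 2.} There is a set $T$ as in Lemma \ref{lem-2} (ii).

Form the digraph on $T$ with an arc from $y$ to $y'$ whenever $y'\in N(y+2)$. It has fewer than $\mu cM$ vertices and minimum out-degree at least $0.96cM$. By Theorem \ref{thm-CS} it has a directed cycle $y_1\ldots y_g$ with $g\leq3\mu$. The cuts $\{y_i,y_i+2\}$, with the links from $y_i+2$ to $y_{i+1}$ (indices modulo $g$), form a plan of cost $g$.
\end{proof}

There are finitely many models. So Lemma \ref{lem-1} and Claim \ref{claim-3} prove the theorem for all $L\geq L_2$, where $L_2$ depends only on $c$. Claims \ref{claim-1} and \ref{claim-2} remain valid when $L_0$ is enlarged, so we may assume that $L_0\geq L_2$. If $\frac2c+2\leq L<L_2$, then Claim \ref{claim-2} shows that $G$ contains $C_{L-2}$. This completes the proof.
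\end{proof}

\section{Concluding remarks}

We have determined $K(c)$ exactly for all small $c$, and up to a constant factor for the remaining values. Its exact value for $c>c_0$ is left open.

For small $c$, the value of $K(c)$ is dictated by the short odd cycles. The least possible loss at the upper ends of the two intervals lies between $\frac1{8c}-6$ and $\frac1c$, and it would be interesting to find its asymptotic value. Some loss is unavoidable even for moderate $c$: the Hamiltonian bipartite graph $F(4,3,t)$ has minimum degree at least $n/28$ and contains no $C_{n-2}$.

Our bound on $n_0(c)$ comes from Theorem \ref{thm-box} and Ramsey's theorem. It is far larger than the bound in \cite{GHS}, which is polynomial in $1/c$. Some lower bound on $n$ is needed, since there are $C_4$-free graphs with minimum degree of order $\sqrt n$. We expect that a polynomial bound is enough.

\begin{conj}
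There is an absolute constant $A$ such that Theorems \ref{thm-main1} and \ref{thm-main2} hold with $n_0(c)=c^{-A}$.
\end{conj}

\begin{thebibliography}{9}
\bibitem{bondy} J. A. Bondy, Pancyclic graphs I, J. Combin. Theory Ser. B 11 (1971), 80--84.
\bibitem{BFG} S. Brandt, R. Faudree, W. Goddard, Weakly pancyclic graphs, J. Graph Theory 27 (1998), 141--176.
\bibitem{CS} V. Chv\'atal, E. Szemer\'edi, Short cycles in directed graphs, J. Combin. Theory Ser. B 35 (1983), 323--327.
\bibitem{erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.
\bibitem{GHS} R. J. Gould, P. E. Haxell, A. D. Scott, A note on cycle lengths in graphs, Graphs Combin. 18 (2002), 491--498.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.
\bibitem{NS} V. Nikiforov, R. H. Schelp, Paths and cycles in graphs of large minimal degree, J. Graph Theory 47 (2004), 39--52.
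\bibitem{posa} L. P\'osa, Hamiltonian circuits in random graphs, Discrete Math. 14 (1976), 359--364.
\bibitem{RWWY} S. Ren, J. Wang, S. Wang, W. Yang, A stability result for $C_{2k+1}$-free graphs, arXiv:2307.07962.
\end{thebibliography}

\end{document}
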